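\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mA}{\mathcal{A}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\maxrk}{maxrk}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mat}{Mat}

\title{\textbf{Generalized weights: beyond optimal anticodes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ravagnani showed that the generalized rank weights of a code
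$C\subseteq\F_{q^m}^k$, $k<m$, can be read from the intersections of $C$ with
optimal anticodes of matrices. We extend this result to arbitrary anticodes. We
first bound the dimension of every $\F_q$-subspace of $C$ of given maximum rank
in terms of the generalized rank weights of $C$. The bound is sharp, and
contains both Ravagnani's theorem and the finite field case of a theorem of
Beasley and de Seguins Pazzis. It shows that optimality can be dropped when
$m\ge\lfloor (k+1)^2/4\rfloor$. For $m\ge\lfloor (k+1)^2/4\rfloor+3$ we drop
linearity as well, determine all the largest subsets of $C$ of given diameter,
and obtain a duality theorem for the resulting weights. The statements fail for
$m=\lfloor k^2/8\rfloor$, $k\ge8$, so the thresholds are asymptotically optimal
up to a factor $2$. Finally, we settle the case $k=m$: the identity between
Delsarte generalized weights and generalized rank weights, originally stated
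for all $m$, is true if and only if $m\le5$ or $m=7$.
\end{abstract}

\section*{Introduction}

Generalized rank weights are the rank-metric counterpart of the generalized
Hamming weights studied by Wei \cite{wei}. Kurihara, Matsumoto and Uyematsu
\cite{kmu} attach such weights $m_r(C)$ to every Gabidulin code, that is, to
every $\F_{q^m}$-subspace $C\subseteq\F_{q^m}^k$, in order to quantify the
information leaked in a wiretapped network. In \cite{rav} Ravagnani uses optimal
anticodes to attach weights $a_r$ to every $\F_q$-space of $k\times m$ matrices,
$k\le m$. He proves that they obey a duality theorem, and that they refine
generalized rank weights: \cite[Theorem 28]{rav} states that for a Gabidulin
code of dimension $t$
\begin{equation}\label{refine}
 a_{rm-\varepsilon}(C)=m_r(C)\qquad\text{for all } 1\le r\le t,\quad
 0\le\varepsilon\le m-1 .
\end{equation}

These results have been extended in several directions. Mart\'inez-Pe\~nas and
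Matsumoto \cite{mm} prove a relative version of \eqref{refine}, with rank support
spaces in place of optimal anticodes. Duality is now understood for polymatroids
\cite{gj} and for abstract families of test spaces \cite{dgr}. In these works a
code is compared with a prescribed family of linear spaces. Subcodes constrained
only by their ranks are less well understood. By work of Ducoat \cite{duc} and
of Jurrius and Pellikaan \cite{jp}, $m_r(C)$ is the least maximum rank of an
$r$-dimensional $\F_{q^m}$-linear subcode of $C$. The weights $a'_r$ defined in
the same way from $\F_q$-linear subcodes appear in \cite[Remark 40]{rav}, where
it is shown that for general spaces of matrices they differ from the $a_r$ and
have no duality theory. The classical results on large spaces of matrices of
bounded rank, due to Flanders, Atkinson and Lloyd, Beasley, Meshulam and de
Seguins Pazzis (see \cite{dsp}), concern only the code $C=\F_{q^m}^k$.

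Here we study all the anticodes contained in a given Gabidulin code. Our main
result, Theorem \ref{main}, is a sharp bound for the dimension of the
$\F_q$-linear ones, valid for all $q$ and all $k\le m$. Its special case
$C=\F_{q^m}^k$ already implies \eqref{refine} for $k<m$. The general case shows
that \eqref{refine} holds for the weights $a'_r$ as soon as
$m\ge\lfloor(k+1)^2/4\rfloor$. For $m\ge\lfloor(k+1)^2/4\rfloor+3$ we prove more,
namely that
$$m_r(C)=\min\{\diam(S) : S\subseteq C,\ |S|>q^{m(r-1)}\},$$
where $S$ is an arbitrary subset, and we describe the largest sets of each
diameter. In this range generalized rank weights therefore depend only on the
metric space $C$. A quadratic condition on $m$ is necessary. We show that the
optimal coefficient of $k^2$ lies between $1/8$ and $1/4$, but we do not
determine it.

We also find the exact range of validity of \eqref{refine} itself. When $k=m$
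there is a second family of optimal anticodes, obtained by transposition. The
proof in \cite{rav} reduces it to the first family by symmetry, but transposition
does not preserve $\F_{q^m}$-linearity. That the two families can give different
weights was observed in \cite[Example 62]{mm}, for a code that is not Gabidulin.
We prove that for $k=m$ the identity \eqref{refine} holds for all Gabidulin codes
precisely when $m\in\{1,2,3,4,5,7\}$. As far as we know, its failure has not been
noticed before.

Section \ref{s1} collects definitions and known results. Linear anticodes are
treated in Section \ref{s2}, and non-linear ones in Section \ref{s3}. Section
\ref{s4} is devoted to duality. In Section \ref{s5} we show that the conditions
on $m$ have the right order of magnitude, and in Section \ref{s6} we settle the
case of square matrices.

\section{Preliminaries}\label{s1}

We begin by fixing the notation and defining the weights to be compared.

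\begin{notation}
We fix a prime power $q$ and integers $1\le k\le m$, and write
$$F:=\F_q,\qquad L:=\F_{q^m},\qquad \kappa:=\lfloor (k+1)^2/4\rfloor .$$
The symbol $\dim$ without subscript means dimension over $F$. Expanding entries
over a basis of $L$, we identify $L^k$ with $\Mat(k\times m,F)$. The rank
$\rk(v)$ of $v\in L^k$ is then the dimension of the $F$-span of its entries. For
a non-empty set $S\subseteq L^k$ we put $\maxrk(S):=\max_{v\in S}\rk(v)$ and
$\diam(S):=\max_{v,v'\in S}\rk(v-v')$. If $A\subseteq L$ and $X\subseteq L^j$ are
$F$-subspaces, then $A^j$ is the Cartesian power and $AX$ is the $F$-span of the
products $ax$. The standard inner product is $\langle\cdot,\cdot\rangle$, the
trace from $L$ to $F$ is $\Tr$, and $A^\perp$ is the orthogonal of $A$ for the
form $\Tr(xy)$.
\end{notation}

An $L$-subspace of $L^k$ is \textbf{Frobenius-closed} if it is stable under
raising all entries to the power $q$, or equivalently if it has a basis in $F^k$
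\cite[Theorem 1]{gp}. For $0\le R\le k$, let $\Lambda_R$ be the set of
Frobenius-closed spaces of dimension $R$ over $L$. They correspond to the
$R$-dimensional subspaces of $F^k$. Hence
\begin{equation}\label{count}
 |\Lambda_R|<q^{R(k-R)}\prod_{i\ge1}(1-q^{-i})^{-1}<4q^{R(k-R)},
\end{equation}
and every Frobenius-closed space of dimension at most $R$ lies in a member of
$\Lambda_R$.

Let $\wt(S)$ be the dimension over $L$ of the smallest Frobenius-closed space
containing a set $S$. As this space is cut out by equations with coefficients in
$F$, we have
\begin{equation}\label{wt}
 \wt(S)=k-\dim\{a\in F^k:\langle a,v\rangle=0\text{ for all }v\in S\},
 \qquad \wt(\{v\})=\rk(v).
\end{equation}
For $V\in\Lambda_w$ we fix a surjective $L$-linear map $\pi_V:L^k\to L^{k-w}$
with kernel $V$, given by a matrix over $F$. Images and preimages of
Frobenius-closed spaces under $\pi_V$ are Frobenius-closed, so
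\begin{equation}\label{quot}
 \wt(V\cup S)=w+\wt(\pi_V(S)).
\end{equation}

\begin{definition}
As in \cite{rav}, a \textbf{Gabidulin code} is any $L$-subspace $C\subseteq L^k$,
and its dimension $t$ is taken over $L$. For $0\le R\le k$ and $0\le r\le t$ let
$$\Delta_R(C):=\max\{\dim_L(C\cap V):V\in\Lambda_R\},\qquad
 m_r(C):=\min\{R:\Delta_R(C)\ge r\}.$$
The $m_r(C)$ are the \textbf{generalized rank weights} of $C$. Note that
$m_0(C)=0$ and $m_r(C)\ge r$.
\end{definition}

\begin{definition}
A \textbf{Delsarte code} is an $F$-subspace $\mC\subseteq L^k$. A Delsarte code
$\mA$ is an \textbf{optimal anticode} if $\dim\mA=m\cdot\maxrk(\mA)$. For
$1\le r\le\dim\mC$ let
\begin{align*}
 a_r(\mC)&:=\min\{\maxrk(\mA):\mA\text{ an optimal anticode},\
   \dim(\mA\cap\mC)\ge r\},\\
 a'_r(\mC)&:=\min\{\maxrk(D):D\subseteq\mC\text{ an $F$-subspace},\ \dim D=r\},\\
 a''_r(\mC)&:=\min\{\diam(S):S\subseteq\mC,\ |S|>q^{r-1}\}.
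\end{align*}
The $a_r(\mC)$ are the \textbf{Delsarte generalized weights} of \cite{rav}. We
call the $a''_r(\mC)$ the \textbf{metric generalized weights} of $\mC$.
\end{definition}

Clearly $a''_r\le a'_r\le a_r$. The members of $\Lambda_R$ are optimal anticodes
of maximum rank $R$. Thus, for a Gabidulin code $C$ and for $r,\varepsilon$ as in
\eqref{refine},
\begin{equation}\label{chain}
 a''_{rm-\varepsilon}(C)\le a'_{rm-\varepsilon}(C)\le a_{rm-\varepsilon}(C)\le m_r(C).
\end{equation}
The next two theorems are needed only in Section \ref{s6}.

\begin{theorem}[\cite{dsp}, Theorem 4; see also \cite{rav}, Theorem 26]\label{class}
If $k=m$, the optimal anticodes of maximum rank $R$ are the members of
$\Lambda_R$ and the spaces $U^m$, where $U\subseteq L$ is an $F$-subspace of
dimension $R$.
\end{theorem}

\begin{theorem}[\cite{hlx}, and \cite{bsz}, Theorem 3]\label{add}
Let $m$ be prime, and let $A,B\subseteq L$ be non-zero $F$-subspaces.
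\begin{enumerate}
\item $\dim AB\ge\min\{m,\dim A+\dim B-1\}$.
\item If $\dim A,\dim B\ge2$ and $\dim AB=\dim A+\dim B-1\le m-2$, then $A$ has a
basis of the form $g,g\alpha,\dots,g\alpha^{\dim A-1}$ with $g,\alpha\in L$.
\end{enumerate}
\end{theorem}

\section{Generalized rank weights and linear anticodes}\label{s2}

In this section we bound the dimension of the $F$-subspaces of bounded rank of a
Gabidulin code. The starting point is a covering lemma.

\begin{lemma}\label{cover}
Let $F\subseteq K\subseteq L$ be a field, $E\subseteq L^k$ a $K$-subspace,
$y\in L^k$ and $R\ge0$ an integer. If $\wt(E\cup\{y\})>R$, then
$\{z\in E:\rk(y-z)\le R\}$ is covered by fewer than $2q^R$ proper affine
$K$-subspaces of $E$.
\end{lemma}

\begin{proof}
By \eqref{wt} there is a subspace $P\subseteq F^k$ of dimension $R+1$, no
non-zero element of which is orthogonal to all of $E\cup\{y\}$. For
$a\in P\setminus\{0\}$ let $E_a:=\{z\in E:\langle a,z\rangle=\langle a,y\rangle\}$.
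This set is empty or an affine $K$-subspace. If it were equal to $E$, taking $z=0$
would show that $a$ is orthogonal to $y$, and then to $E$. So $E_a\neq E$. If
$\rk(y-z)\le R$, the vectors of $F^k$ orthogonal to $y-z$ form a subspace of
codimension at most $R$, which meets $P$ non-trivially. Hence $z$ lies in some
$E_a$. There are at most $(q^{R+1}-1)/(q-1)<2q^R$ such sets.
\end{proof}

We deduce that any space of bounded rank becomes sparse in a suitable quotient.
The choice of a minimal dense subspace in the proof is a linear version of a
standard step in extremal set theory (see e.g.\ \cite{kz}).

\begin{proposition}\label{struct}
Let $D\subseteq L^k$ be an $F$-subspace with $\maxrk(D)\le R$. There exist
$w\le R$ and $V\in\Lambda_w$ such that:
\begin{enumerate}
\item $\wt(V\cup\{y\})\le R$ for all $y\in D$,
\item $\dim(\pi_V(D)\cap E)\le(R-w)\dim_LE$ for every $L$-subspace
$E\subseteq L^{k-w}$.
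\end{enumerate}
\end{proposition}

\begin{proof}
The zero space satisfies (1). Let $V$ be a Frobenius-closed space of largest
dimension $w$ that satisfies (1), and put $u:=R-w\ge0$ and
$\overline D:=\pi_V(D)$. By \eqref{quot} we have $\maxrk(\overline D)\le u$.

Suppose that (2) fails, and let $E$ be a counterexample of least dimension $d$
over $L$. Then $d\ge1$, and $T:=\overline D\cap E$ has at least $q^{ud+1}$
elements. A proper affine $L$-subspace of $E$ meets $T$ in the empty set or in a
coset of $\overline D\cap E'$, for an $L$-subspace $E'\subsetneq E$. By
minimality it contains at most $q^{u(d-1)}$ elements of $T$. Therefore at least
$q^{u+1}\ge2q^u$ such subspaces are needed to cover $T$.

Let $y\in\overline D$. Since $\rk(y-z)\le u$ for all $z\in T$, Lemma \ref{cover},
applied in $L^{k-w}$ with $K=L$, gives $\wt(E\cup\{y\})\le u$. By \eqref{quot},
the smallest Frobenius-closed space containing $\pi_V^{-1}(E)$ satisfies (1). It
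is strictly larger than $V$, a contradiction.
\end{proof}

The main result of the paper follows.

\begin{theorem}\label{main}
Let $C\subseteq L^k$ be a Gabidulin code of dimension $t$, let $0\le R\le k$, and
let $D\subseteq C$ be an $F$-subspace with $\maxrk(D)\le R$. Then either
$D\subseteq V$ for some $V\in\Lambda_R$, or
$$\dim D\le\max_{0\le j<\Delta_R(C)}\ \big\{\,jm+(R-m_j(C))(t-j)\,\big\}.$$
\end{theorem}

\begin{proof}
Take $V\in\Lambda_w$ as in Proposition \ref{struct}, and let
$j:=\dim_L(C\cap V)$, so that $w\ge m_j(C)$. If $D\subseteq V$ we are in the first
case. Otherwise pick $y\in D\setminus V$. By part (1) of the proposition, some
member of $\Lambda_R$ contains $V$ and $y$. It meets $C$ in dimension at least
$j+1$, and so $j<\Delta_R(C)$. Part (2), with $E=\pi_V(C)$, gives
$\dim\pi_V(D)\le(R-w)(t-j)$. We conclude by adding $\dim(D\cap V)\le jm$.
\end{proof}

\begin{remark}\label{full}
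Let $1\le R<k<m$ and $C=L^k$. The terms in the maximum are $jm+(R-j)(k-j)$ for
$0\le j<R$. They are convex in $j$, and the last exceeds the first by
$(R-1)(m-k-1)\ge0$. So a space of maximum rank at most $R$ and dimension greater
than $(R-1)m+k-R+1$ lies in a member of $\Lambda_R$. This is
\cite[Theorem 6(a)]{dsp} for finite fields, first proved by Beasley for $q>R$. In
particular, for $k<m$ the optimal anticodes are exactly the Frobenius-closed
spaces, which gives \eqref{refine} for every Gabidulin code with $k<m$.
\end{remark}

The bound of Theorem \ref{main} is attained for all values of $R$, $t$ and
$\Delta_R(C)$ with $1\le\Delta_R(C)\le R$ and $\Delta_R(C)<t$.

\begin{example}
Let $0\le j<R$ and $t\ge j+2$. Put $u:=R-j$ and $k:=j+u(t-j)$, and let
$m\ge\max\{k,R+t\}$ be a multiple of $u$. Let $c\in L^u$ list a basis of
$K:=\F_{q^u}$ over $F$, and define
$$C:=L^j\oplus(Lc)^{t-j},\qquad D:=L^j\oplus(Kc)^{t-j}.$$
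The $u$ Frobenius conjugates of $c$ are independent over $L$. Hence every
$i$-dimensional subcode $E$ of $(Lc)^{t-j}$ has $\wt(E)\ge iu$. If
$V\in\Lambda_R$ and the projection of $C\cap V$ to the second summand has
dimension $i$, it follows that $\dim_L(C\cap V)\le i+\min\{j,R-iu\}\le j+1$. The
first $R$ coordinates give equality, so $\Delta_R(C)=j+1$.

We have $\maxrk(D)\le R$. As $D$ spans $C$ over $L$, it lies in no member of
$\Lambda_R$. Finally $\dim D=jm+(R-j)(t-j)$. This is the maximum in Theorem
\ref{main}, because $m_i(C)=i$ for $i\le j$ and $m\ge R+t$.
\end{example}

We can now remove optimality from \eqref{refine}.

\begin{corollary}\label{linear}
Let $C\subseteq L^k$ be a Gabidulin code of dimension $t$, and assume
$m\ge\min\{\kappa,(k-1)t\}$. For $0\le R\le k$, the largest dimension of an
$F$-subspace of $C$ of maximum rank at most $R$ is $m\Delta_R(C)$. Consequently
$a'_{rm-\varepsilon}(C)=m_r(C)$ for all $1\le r\le t$ and
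$0\le\varepsilon\le m-1$.
\end{corollary}

\begin{proof}
Write $\Delta:=\Delta_R(C)$. The value $m\Delta$ is attained by some $C\cap V$.
For the upper bound we may assume $R<k$. By Theorem \ref{main} it suffices to show
that $(R-j)(t-j)\le im$ whenever $0\le j<\Delta$ and $i:=\Delta-j$. This is clear
if $m\ge(k-1)t$, so assume $m\ge\kappa$.

Any $V\in\Lambda_R$ meets $C$ in dimension at least $R+t-k$. Thus
$R+t\le k+\Delta$ and $(R-j)+(t-j)\le k+i$, which gives
$(R-j)(t-j)\le\lfloor(k+i)^2/4\rfloor$. Since $i\le k\le\kappa$,
$$\lfloor(k+i)^2/4\rfloor=\kappa+\sum_{l=2}^i\lfloor(k+l)/2\rfloor
 \le\kappa+(i-1)k\le im .$$
For the last statement, a subspace of dimension $rm-\varepsilon>(r-1)m$ and
maximum rank $R$ forces $\Delta_R(C)\ge r$, that is, $m_r(C)\le R$. The opposite
inequality is \eqref{chain}.
\end{proof}

\section{Generalized rank weights and non-linear anticodes}\label{s3}

We turn to arbitrary subsets of bounded diameter. The argument is modelled on
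the classical proof of the Erd\H os--Ko--Rado theorem for large ground sets
\cite{ekr}; related problems inside Hamming-metric codes are studied in
\cite{adr}. It only requires the code to be linear over an intermediate field.

\begin{theorem}\label{nonlin}
Let $K=\F_{q^e}$ be a subfield of $L$, let $\mC\subseteq L^k$ be a $K$-subspace,
and let $0\le R\le k$. Put $\delta:=\max\{\dim_K(\mC\cap V):V\in\Lambda_R\}$. If
$S\subseteq\mC$ has diameter at most $R$, then either $S$ lies in a coset of
$\mC\cap V$ for some $V\in\Lambda_R$, or
$$|S|<8\,q^{R(k-R+1)}\,q^{e(\delta-1)}.$$
In particular, if $e\ge\kappa+3$ then $|S|\le q^{e\delta}$. Equality then holds if
and only if $S$ is a coset of $\mC\cap V$ for some $V\in\Lambda_R$ with
$\dim_K(\mC\cap V)=\delta$.
\end{theorem}

\begin{proof}
After a translation we have $0\in S$, so that $S$ is covered by the members of
$\Lambda_R$. Assume that none of them contains $S$. We claim that
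$|S\cap V|\le2q^Rq^{e(\delta-1)}$ for all $V\in\Lambda_R$.

Let $E:=\mC\cap V$. The claim is clear if $\dim_KE<\delta$. Otherwise choose
$y\in S\setminus V$. The subspace $E+Ky\subseteq\mC$ has dimension $\delta+1$ over
$K$, so it lies in no member of $\Lambda_R$. Hence $\wt(E\cup\{y\})>R$. Every
$z\in S\cap V$ satisfies $\rk(y-z)\le R$, and the claim follows from Lemma
\ref{cover}.

Summing over $V$ and using \eqref{count} we get the bound on $|S|$. The remaining
statements follow from $8q^{R(k-R+1)}\le q^{\kappa+3}$.
\end{proof}

\begin{corollary}\label{metric}
Assume $m\ge\kappa+3$, and let $C\subseteq L^k$ be a Gabidulin code of dimension
$t$. For all $1\le r\le t$ and $0\le\varepsilon\le m-1$ we have
$$a''_{rm-\varepsilon}(C)=a'_{rm-\varepsilon}(C)=a_{rm-\varepsilon}(C)=m_r(C).$$
In particular, two Gabidulin codes in $L^k$ related by any distance-preserving
bijection have the same generalized rank weights.
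\end{corollary}

\begin{proof}
If $S\subseteq C$ has diameter $R$ and $|S|>q^{m(r-1)}$, then Theorem \ref{nonlin}
with $K=L$ gives $\Delta_R(C)\ge r$. Hence $m_r(C)\le a''_{rm-\varepsilon}(C)$,
and we conclude by \eqref{chain}.
\end{proof}

The relative weights of \cite{kmu} have a similar description. For Gabidulin
codes $C'\subsetneq C$ and $1\le r\le\dim_L(C/C')$, the weight $m_r(C,C')$ is the
least $R$ such that $\dim_L(C\cap V)-\dim_L(C'\cap V)\ge r$ for some
$V\in\Lambda_R$.

\begin{proposition}
If $m\ge k^2/2+4$, then $m_r(C,C')$ is the least diameter of a subset of $C$ that
meets more than $q^{m(r-1)}$ cosets of $C'$.
\end{proposition}

\begin{proof}
Denote images in $C/C'$ by a bar, and put $E_V:=\overline{C\cap V}$. Fix $R$, and
let $\delta$ be the maximum of $\dim_LE_V$ over $V\in\Lambda_R$. The sets $C\cap V$
have diameter at most $R$. So it suffices to prove
$|\overline S|\le q^{m\delta}$ whenever $0\in S\subseteq C$ and $\diam(S)\le R$.
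We may assume that no $E_V$ contains $\overline S$.

Let $V\in\Lambda_R$, and choose $y\in S$ with $\overline y\notin E_V$. For every
$z\in S\cap V$ there is $V'\in\Lambda_R$ with $z-y\in V'$. Then
$E_{V'}\not\subseteq E_V$, and $\overline z$ lies in
$E_V\cap(\overline y+E_{V'})$, an affine space of dimension at most $\delta-1$.
Summing over $V$ and $V'$ we obtain
$|\overline S|\le|\Lambda_R|^2q^{m(\delta-1)}<16q^{k^2/2}q^{m(\delta-1)}\le
q^{m\delta}$.
\end{proof}

\section{Metric generalized weights and duality}\label{s4}

The \textbf{dual} $\mC^\perp$ of a Delsarte code is its orthogonal for the form
$(M,N)\mapsto\sum_{i,j}M_{ij}N_{ij}$ on matrices. If $\mC$ has dimension
$1\le n\le km-1$, then \cite[Corollary 38]{rav} states that for every integer $p$
\begin{equation}\label{wei}
 \{a_r(\mC^\perp):r\equiv p \bmod m\}=\{1,\dots,k\}\setminus
 \{k+1-a_r(\mC):r\equiv p+n \bmod m\},
\end{equation}
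and that the weights $a_r(\mC)$ determine the weights $a_r(\mC^\perp)$. By
\cite[Remark 40]{rav}, the weights $a'_r(\mC)$ do not in general determine the
weights $a'_r(\mC^\perp)$. We show that duality is restored when the code is
linear over a large enough field.

\begin{theorem}
Let $\mC\subseteq L^k$ be a Delsarte code of dimension $1\le n\le km-1$ that is
linear over a subfield $K=\F_{q^e}$ of $L$, with $e\ge\kappa+3$. Then
$a''_r=a'_r=a_r$ for all $r$, both for $\mC$ and for $\mC^\perp$. In particular,
\eqref{wei} holds with $a'$ or $a''$ in place of $a$, and the metric generalized
weights of $\mC$ determine those of $\mC^\perp$.
\end{theorem}

\begin{proof}
Let $S\subseteq\mC$ have diameter $R$ and more than $q^{r-1}$ elements. By Theorem
\ref{nonlin} there is $V\in\Lambda_R$ with $\dim(\mC\cap V)\ge r$. Hence
$a_r(\mC)\le a''_r(\mC)$, and the three weights of $\mC$ agree.

Now identify matrices with vectors by means of the trace-dual of the chosen basis
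of $L$. Then $\mC^\perp$ becomes
$\{v\in L^k:\Tr\langle c,v\rangle=0\text{ for all }c\in\mC\}$, which is
$K$-linear. The weights of a space of matrices do not depend on the
identification, so the first part applies to $\mC^\perp$.
\end{proof}

\section{Generalized weights over small extensions}\label{s5}

The purpose of this section is to show that $\kappa$ cannot be replaced by a
function of smaller order in Corollaries \ref{linear} and \ref{metric}. We use
random generator matrices with restricted entries.

\begin{lemma}\label{random}
Let $A\subseteq L$ be an $F$-subspace of dimension $a$, and let $1\le r\le t$ and
$0\le R\le k$ be integers with
\begin{equation}\label{cond}
 4\binom tr\le q^{\,ar(k-R-t+r)-R(k-R)}.
\end{equation}
There is a $t\times k$ matrix $G$ with entries in $A$ whose row space $C$ over $L$
satisfies
$$\Delta_R(C)+(t-\dim_LC)\le r-1.$$
If $r=2$ and $a\le R$, then $\dim_LC=t$ and $m_2(C)>R$.
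\end{lemma}

\begin{proof}
Choose the entries of $G$ independently and uniformly in $A$, and fix
$V\in\Lambda_R$. The map $\pi_V$ sends $A^k$ onto $A^{k-R}$, so the images of the
$t$ rows are independent and uniform in $A^{k-R}$. If they span a space of
dimension at most $t-r$, then some $r$ of them lie in the span of the others. An
$L$-subspace of dimension at most $t-r$ projects injectively to a set of at most
$t-r$ coordinates, and so contains at most $q^{a(t-r)}$ elements of $A^{k-R}$.
Hence
$$\Pr\big[\dim_L\pi_V(C)\le t-r\big]\le\binom tr q^{-ar(k-R-t+r)} .$$
By \eqref{count} and \eqref{cond}, some $G$ satisfies
$\dim_LC-\dim_L(C\cap V)\ge t-r+1$ for all $V\in\Lambda_R$. This is the first
statement. If $r=2$, then $C\neq0$, and a non-zero row of $G$ has rank at most $a$.
For $a\le R$ this forces $\Delta_R(C)=1$ and $\dim_LC=t$.
\end{proof}

\begin{theorem}\label{lower}
Assume that $k\ge8$ and $m=\lfloor k^2/8\rfloor$, or that $k\le m\le k^2/64$. For
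every $q$ there is a Gabidulin code $C\subseteq L^k$ with
$a''_{m+1}(C)\le a'_{m+1}(C)<m_2(C)$.
\end{theorem}

\begin{proof}
We will find $t\ge2$, $R$ and non-zero $F$-subspaces $A,B\subseteq L$ with
$\dim AB\le R$ and $t\dim B>m$, such that \eqref{cond} holds with $r=2$. Lemma
\ref{random} then gives a matrix $G$ of rank $t$ whose row space has $m_2(C)>R$,
while $\{xG:x\in B^t\}$ has dimension greater than $m$ and maximum rank at most
$R$.

In the first case let $s:=\lfloor(k+1)/4\rfloor\ge2$, $R:=k-2s$ and $t:=s+1$.
Considering $k$ modulo $4$, one finds $Rs=m$ and $R\ge2s-1\ge t$. Take
$A=B=\F_{q^R}$. Then $t\dim B=m+R$, and \eqref{cond} reads $2t(t-1)\le q^{2R}$,
which is true.

In the second case let $n:=\lfloor k/8\rfloor$, $R:=4n$ and $t:=n+1$. Write
$L=F(\alpha)$. Let $A$ be spanned by $1,\alpha,\dots,\alpha^{3n-1}$ and $B$ by
$1,\alpha,\dots,\alpha^n$. Then $\dim AB=R$ and $t\dim B=(n+1)^2>k^2/64\ge m$. With
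$h:=k-R\ge4n$, the exponent in \eqref{cond} is $6n(h-n+1)-4nh\ge2n^2+6n$, while
the left-hand side is $2n(n+1)$.
\end{proof}

\begin{remark}
The first construction extends the scalars of a code over $\F_{q^R}$ whose second
generalized rank weight exceeds $R$. This property characterizes minimal
rank-metric codes \cite{bmn}, and such codes of dimension $t$ and length $R+2t-2$,
as above, were first obtained in \cite{abnr}. Substantially shorter ones, with $t$
proportional to $R$, would raise the constant $1/8$. For recent work on minimal
codes see \cite{gia}.
\end{remark}

\section{Delsarte generalized weights of square matrices}\label{s6}

In this last section $k=m$. We decide for which $m$ the identity \eqref{refine}
holds, beginning with the smallest counterexample.

\begin{example}
Let $m=6$, $U:=\F_{q^3}$, $\alpha\in U\setminus F$, and
$C:=\{(z,\alpha z):z\in L^3\}$. Since $\alpha^q\ne\alpha$, the code $C$ meets its
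Frobenius image trivially. A Frobenius-closed space containing a $2$-dimensional
subcode therefore has dimension at least $4$, so $m_2(C)\ge4$. However, the optimal
anticode $U^6$ meets $C$ in dimension $9$, so $a_7(C)\le3$.
\end{example}

We first restate the problem in terms of products of subspaces. By Theorem
\ref{class}, a Gabidulin code $C$ satisfies \eqref{refine} if and only if
\begin{equation}\label{ineq}
 \dim(C\cap U^m)\le m\Delta_R(C)
\end{equation}
for all $R$ and all $F$-subspaces $U\subseteq L$ of dimension $R$. Indeed,
\eqref{ineq} says that the anticodes $U^m$ can be ignored when computing the
$a_r(C)$. If it fails, then $r:=\Delta_R(C)+1$ satisfies
$a_{(r-1)m+1}(C)\le R<m_r(C)$.

Let $H:L^m\to L^j$ be an $L$-linear map with kernel $C$, and put $X:=H(F^m)$ and
$\rho:=R-\Delta_R(C)$. Then $\rho$ is the least dimension of the $L$-span of $H(W)$,
where $W\subseteq F^m$ ranges over the subspaces of dimension $R$. Since
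$H(U^m)=UX$, inequality \eqref{ineq} is equivalent to
\begin{equation}\label{prod}
 \dim UX\ge\rho m .
\end{equation}

Call an $F$-subspace $X\subseteq L^j$ \textbf{$R$-thin} if it meets every
$1$-dimensional $L$-subspace in dimension less than $R$. Subspaces and external
direct sums of $R$-thin spaces are $R$-thin.

\begin{proposition}\label{neg}
If $m=6$ or $m\ge8$, there exist $R$, an $F$-subspace $U\subseteq L$ of dimension
$R$, and an $R$-thin space $X$ of dimension $m$, such that $\dim UX<2m$.
\end{proposition}

\begin{proof}
If $m$ is composite, it has a divisor $R$ with $3\le R<m$. Let $U:=\F_{q^R}$, let
$Y$ be a hyperplane of $U$, and put $j:=\lceil m/(R-1)\rceil$. Any $m$-dimensional
subspace $X\subseteq Y^j$ is $R$-thin, and
$$\dim UX\le Rj\le R(m+R-2)/(R-1)<2m.$$

Now let $m\ge11$ be prime. Write $L=F(\alpha)$, let $R\in\{3,4\}$, and let $U$ be
spanned by $1,\alpha,\dots,\alpha^{R-1}$. For $x\in U$ let $\lambda_i(x)$ be the
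coefficient of $\alpha^{i-1}$ in $x$. For $1\le j\le R$ define
$$X_j:=\Big\{x\in U^j:\ \sum_{i=1}^j\lambda_i(x_i)=0\Big\}.$$
Then $\dim X_j=jR-1$ and $\dim UX_j\le j(2R-1)$. We claim that $X_j$ is $R$-thin.
Suppose $\dim(X_j\cap Lv)\ge R$, where $v$ is scaled so that $v_i=1$ for some $i$.
Then $X_j\cap Lv=Uv$, so every entry of $v$ lies in $\{z\in L:zU\subseteq U\}$. This
is a proper subfield of $L$ containing $F$, hence it is $F$. But then
$\alpha^{i-1}v$ does not satisfy the equation of $X_j$, a contradiction.

For $m=11$ take $R=4$ and $X=X_3$, so that $\dim UX\le21$. For $m\ge13$ take $R=3$
and $X=X_3\oplus X_2\oplus X_1^{(m-13)/2}$. As $\dim UX_1=4$, we get
$\dim UX\le15+10+2(m-13)=2m-1$.
\end{proof}

In the other direction we use the following fact on $F$-subspaces $A,B\subseteq L$:
\begin{equation}\label{fill}
 \dim A+\dim B>m\quad\Longrightarrow\quad AB=L .
\end{equation}
Indeed, a non-zero $z\in(AB)^\perp$ would give $zA\subseteq B^\perp$. The case
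$m=7$ needs a separate argument.

\begin{proposition}\label{seven}
Let $m=7$, and let $U\subseteq L$ be an $F$-subspace of dimension $3$. We have
$\dim UX\ge14$ in each of the following cases:
\begin{enumerate}
\item $X\subseteq L^j$ is $2$-thin of dimension $6$,
\item $X\subseteq L^j$ is $3$-thin of dimension $7$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $X$ spans $L^j$, and then $j\ge2$. Suppose $\dim UX\le13$. Some
non-zero $F$-linear form vanishes on $UX$. It can be written as $\Tr\circ\varphi$,
with $\varphi:L^j\to L$ non-zero and $L$-linear. Then $U\varphi(X)\ne L$, and
\eqref{fill} gives $\dim\varphi(X)\le4$. If $j=2$, the line $\ker\varphi$
contradicts thinness in both cases. Hence $j\ge3$.

\medskip\noindent\emph{Case 1.}
Let $C'\subseteq L^6$ be the space of $L$-linear relations among the elements of an
$F$-basis of $X$. We have $\dim_LC'\le3$. As $X$ is $2$-thin, any two
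$F$-independent elements of $X$ are $L$-independent, so the non-zero words of $C'$
have rank at least $3$. Moreover $\dim(C'\cap U^6)=18-\dim UX\ge5$.

Let $u=(u_1,u_2,u_3)$ be a basis of $U$. Write five $F$-independent words of
$C'\cap U^6$ as the rows of $N(u)$, where
$$N(z)=z_1N_1+z_2N_2+z_3N_3,\qquad N_1,N_2,N_3\in\Mat(5\times6,F).$$
For $z\in F^3\setminus\{0\}$ the matrix $N(z)$ has rank $5$. Otherwise
$bN_1,bN_2,bN_3$ would be dependent for some $b\in F^5\setminus\{0\}$, and $bN(u)$
would be a non-zero word of rank at most $2$. The $5\times5$ minors of $N(z)$ are
thus quintic forms over $F$ with no common zero in $\mathbb P^2(F)$. On the other
hand, $N$ has rank at most $3$ at the seven distinct conjugates
$p_0,\dots,p_6\in\mathbb P^2(L)$ of $u$. So each non-zero $5\times5$ minor has
multiplicity at least $2$ at each $p_i$.

There is a cubic over $L$ that is singular at $p_0$ and passes through
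$p_1,\dots,p_6$, since these are nine linear conditions on ten coefficients. Its
multiplicities at the $p_i$ add up to at least $8>15/2$. Hence it has an absolutely
irreducible component $\Gamma$, of degree $d$ say, whose multiplicities at the
$p_i$ add up to more than $5d/2$. The curve $\Gamma$ is a line through three of the
points, or a smooth conic through six of them, or the whole cubic. In each case it
is defined over $L$.

By B\'ezout's theorem $\Gamma$ is a component of every non-zero $5\times5$ minor,
and so are its conjugates. Their number is $1$ or $7$, and a quintic has at most
five components. Therefore $\Gamma$ is defined over $F$, and it has no point in
$\mathbb P^2(F)$. Lines and conics over a finite field have rational points, so
$d=3$. But then $\Gamma$ is singular at all the conjugates of $p_0$, whereas an
irreducible cubic has at most one singular point.

\medskip\noindent\emph{Case 2.}
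Consider complete flags $0=E_0\subset E_1\subset\dots\subset E_j=L^j$ in which each
$E_i$ is spanned over $L$ by $X\cap E_i$. Let $Y_i$ be the image of $X\cap E_i$ in
$E_i/E_{i-1}\cong L$, and let $y_i:=\dim Y_i$. Then $y_i\ge1$ and $\sum y_i=7$. By
Theorem \ref{add}(1), every non-zero $F$-subspace $A\subseteq L$ satisfies
\begin{equation}\label{flag}
 \dim AX\ge\sum_{i=1}^j\dim AY_i\ge\sum_{i=1}^j\min\{7,\ y_i+\dim A-1\}.
\end{equation}
Since $j\ge3$ we have $y_i\le5$, and $A=U$ gives $13\ge7+2j$. Hence $j=3$, and
$\dim UY_i=y_i+2$ for all $i$ and all such flags.

We choose a flag in which some $y_i$ is $2$ or $3$. Let $E_2:=\ker\varphi$ and
$n:=\dim(X\cap E_2)$. Then $3\le n\le6$, and $X\cap E_2$ spans $E_2$ because $X$ is
$3$-thin. If $n=3$, then $\{y_1,y_2\}=\{1,2\}$. If $n\in\{4,5\}$, then
$y_3\in\{2,3\}$. If $n=6$, then $X\cap E_2$ is not $2$-thin by Case 1, and we choose
$E_1$ with $y_1=2$. For this flag all the $y_i$ are at most $4$.

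By Theorem \ref{add}(2), after scaling $U$ we have $U=P_3$, where $P_i$ denotes the
span of $1,\alpha,\dots,\alpha^{i-1}$ for some $\alpha\in L\setminus F$. Let
$X':=\{x\in X:\alpha x\in X\}$. The subspaces $X'$ and $\alpha X'$ of $X$ meet
trivially, since otherwise $X$ would contain $x,\alpha x,\alpha^2x$ for some
$x\ne0$. Hence $\dim X'\le3$ and $\dim P_2X=14-\dim X'\ge11$. Now
$P_4X=P_3X+\alpha P_3X$, and both summands contain $\alpha P_2X$. Therefore
$\dim P_4X\le2\cdot13-11=15$. But \eqref{flag} gives
$\dim P_4X\ge\sum(y_i+3)=16$, a contradiction.
\end{proof}

Together with Remark \ref{full}, the next theorem determines all pairs $k\le m$ for
which \eqref{refine} is true.

\begin{theorem}\label{square}
Let $q$ be any prime power. The identity \eqref{refine} holds for all Gabidulin
codes $C\subseteq L^m$ if and only if $m\in\{1,2,3,4,5,7\}$.
\end{theorem}

\begin{proof}
Let $m=6$ or $m\ge8$, and take $U$ and $X$ as in Proposition \ref{neg}. Let $H$ send
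the standard basis of $L^m$ to an $F$-basis of $X$, and put $C:=\ker H$. Since $X$
is $R$-thin we have $\rho\ge2$, so \eqref{prod} fails.

Now let $m\le5$ or $m=7$. Let $C$ have dimension $t$, and let $C^\perp$ be its
orthogonal for $\langle\cdot,\cdot\rangle$. For the form
$\Tr\langle\cdot,\cdot\rangle$, the orthogonals of $C$ and $U^m$ are $C^\perp$ and
$(U^\perp)^m$. Moreover $V\mapsto V^\perp$ maps $\Lambda_R$ onto $\Lambda_{m-R}$.
Counting dimensions we find
\begin{align*}
 \dim(C\cap U^m)&=m(t+R-m)+\dim\big(C^\perp\cap(U^\perp)^m\big),\\
 \Delta_R(C)&=t+R-m+\Delta_{m-R}(C^\perp).
\end{align*}
So it suffices to prove \eqref{ineq}, or equivalently \eqref{prod}, when $R\le m/2$.

If $\rho=0$, then \eqref{prod} is trivial. If $\rho=R$, then $C$ has no non-zero word
of rank at most $R$, so $C\cap U^m=0$. If $\rho=1$, then $H$ vanishes on no
$R$-dimensional subspace of $F^m$, and so $\dim X\ge m-R+1$. A random $L$-linear
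form vanishes at a given non-zero vector with probability $q^{-m}$, and $X$ has
fewer than $q^m$ non-zero elements. Hence some $L$-linear form $\varphi$ is
injective on $X$. By \eqref{fill} we get $\varphi(UX)=U\varphi(X)=L$, so that
$\dim UX\ge m$.

The only remaining case is $m=7$, $R=3$, $\rho=2$. Here the kernel of $H$ on $F^7$
has dimension at most $1$. If it has dimension $1$, then $X$ is $2$-thin of
dimension $6$. If it is zero, then $X$ is $3$-thin of dimension $7$. Proposition
\ref{seven} gives \eqref{prod} in both cases.
\end{proof}

We close with the comparison that remains valid for every $m$.

\begin{proposition}
For every Gabidulin code $C\subseteq L^m$ and for $r,\varepsilon$ as in
\eqref{refine} we have
$$a_{rm-\varepsilon}(C)\le m_r(C)\le r\cdot a_{rm-\varepsilon}(C).$$
For any fixed $q$ and $r$, no smaller constant can replace the factor $r$ for all
$m$, even when $\varepsilon=0$.
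\end{proposition}

\begin{proof}
The first inequality is part of \eqref{chain}. An $F$-subspace of $C$ of dimension
greater than $(r-1)m$ and maximum rank at most $R$ contains $r$ words that are
independent over $L$. They lie in a Frobenius-closed space of dimension at most
$rR$, which gives the second inequality.

Fix an integer $u>r$, let $m=nu$, and put $A:=\F_{q^u}$, $t:=rn+r-1$ and
$R:=r(u-r)-1$. The exponent in \eqref{cond} equals $m-ur(R-1)+R^2$, and the
left-hand side is a polynomial in $n$. So for large $n$ Lemma \ref{random} gives a
code $C$ spanned by vectors of $A^m$, with $\dim_LC\ge rn$ and $\Delta_R(C)<r$. Then
$\dim(C\cap A^m)\ge urn=rm$. Hence $a_{rm}(C)\le u$, while $m_r(C)\ge r(u-r)$. The
ratio $r(u-r)/u$ tends to $r$ as $u$ grows.
\end{proof}

\end{document}
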